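# Hyperbolic reflection groups with prescribed three-dimensional nerves, in the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge4$. We prove that a compact polyhedron of dimension at most three is PL homeomorphic to the nerve of a convex cocompact right-angled reflection group in $\mathbb H^n$ if and only if it PL embeds in $S^{n-1}$. The group can be found in one fixed cocompact arithmetic lattice. In particular, all three-dimensional polyhedra occur in $\mathbb H^8$. We obtain non-spherical Čech cohomology spheres as limit sets for $\mathbb H^5$, the least possible dimension, and we prove a conjecture of Ma, Yoon and Zheng on Pontryagin surfaces.

## 1. Introduction

A *reflection group* is the group generated by the reflections in the facets of a finite-sided Coxeter polyhedron in $\mathbb H^n$. Its *nerve* is the simplicial complex formed by the sets of generators that generate finite subgroups. Put $\varphi=(1+\sqrt5)/2$ and

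$$\langle x,y\rangle=-\varphi x_0y_0+x_1y_1+\dots+x_ny_n,\qquad \mathbb H^n=\{x:\langle x,x\rangle=-1,\ x_0>0\}.$$

The isometries with entries in $\mathbb Z[\varphi]$ form a cocompact arithmetic lattice $\Delta_n$.

### Previous results

Douba, Lee, Marquis and Ruffoni [DLMR, Theorem 1.2] proved the following. If $L$ is a complex of dimension at most $3$ with $n\geq 4$ vertices, then $\Delta_n$ contains a right-angled reflection group whose nerve is the Przytycki–Świątkowski subdivision $L^\#$. This group is Zariski dense if $\dim L\ge1$. (Their form becomes ours in the basis $e_{n+1},\ \varphi^{-1}(e_{n+1}-e_i)$.)

Their ambient dimension is thus the number of vertices of $L$. They deduce that some convex cocompact group in $\mathbb H^{16}$ has as limit set a Čech cohomology sphere that is not a sphere, answering a question of Kapovich [Ka, Question 9.4]. They expect that $16$ can be lowered. They also realize the Pontryagin surface $\Pi_p$, for $p$ prime, in dimension $\lceil 3p/2\rceil+3$.

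Let $X_p$ be the disc with its boundary points identified under rotation by $2\pi/p$. Ma, Yoon and Zheng [MYZ, Theorem 1.3] realized $X_p$ as the nerve of a convex cocompact right-angled reflection group in $\mathbb H^5$ for $2\le p\le8$. They conjectured that this is possible for all $p$ [MYZ, Conjecture 1.4].

### New results

We replace the number of vertices by the exact minimal dimension.

**Theorem A.** *Let $n\ge4$ and let $X$ be a nonempty compact polyhedron of dimension at most $3$. The following are equivalent.*

1. *$X$ PL embeds in $S^{n-1}$.*
2. *$X$ is PL homeomorphic to the nerve of a reflection group in $\mathbb H^n$.*
3. *$X$ is PL homeomorphic to the nerve of a convex cocompact right-angled reflection group $\Gamma<\Delta_n$.*

*If these hold and $\dim X\ge1$, then $\Gamma$ can be chosen Zariski dense.*

For $n\ge5$ the Zariski dense groups $\Gamma$ are thin, since $\operatorname{vcd}\Gamma\le4$.

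**Corollary B.** *For $d=1,2,3$, every compact $d$-dimensional polyhedron is PL homeomorphic to the nerve of a Zariski dense, convex cocompact, right-angled reflection subgroup of $\Delta_{2d+2}$. The dimension $2d+2$ cannot be lowered.*

**Corollary C.** *Infinitely many pairwise non-homeomorphic Čech cohomology $3$-spheres are limit sets of convex cocompact right-angled reflection subgroups of $\Delta_5$. For a convex cocompact group in $\mathbb H^4$, a limit set that is a Čech cohomology sphere is a sphere.*

**Corollary D.** *For every $p\ge2$, some convex cocompact right-angled reflection subgroup of $\Delta_5$ has nerve a triangulation of $X_p$. Thus the conjecture of Ma, Yoon and Zheng holds. In particular, $\Pi_p$ is a limit set for $\mathbb H^5$ for every prime $p$.*

**Corollary E.** *Let $M$ be a closed connected $3$-manifold. The tree of manifolds $\mathcal X(M\#\overline M)$ if $M$ is orientable, or $\mathcal X(M)$ if it is not, is the limit set of a convex cocompact right-angled reflection subgroup of $\Delta_6$. For nonorientable $M$, the dimension $6$ is optimal.*

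The bound $\dim X\le3$ is needed, since no triangulation of $S^4$ is the nerve of a Gromov hyperbolic right-angled Coxeter group [JS]. Our triangulations are not those of [DLMR], and this is unavoidable: Proposition 8.1 shows that no fixed dimension accommodates all the complexes $L^\#$.

### Method

We colour the facets of a right-angled polyhedron by the vertices of a triangulated sphere $T$. We require the coloured regions to imitate the dual cell structure of $T$, but only in dimensions at most three. Such colourings survive stellar subdivisions and their inverses, so they exist for every $T$. We then replace the simplices of $X\subset T$, one at a time, by triangulated balls in which each vertex colours exactly one facet. The reflections in these facets generate $\Gamma$.

The use of right-angled 120-cells for the lattice $\Delta_n$ comes from [DLMR]. Enlarging a polyhedron within a right-angled wall system goes back to Scott [Sc] and Agol–Long–Reid [ALR].

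## 2. Conventions and standard facts

Simplices are finite sets, and every complex contains $\emptyset$. We write $\tau b$ for $\tau\cup\{b\}$ and $*$ for the join. Balls and spheres are PL, and $\{\emptyset\}$ is the $(-1)$-sphere. PL notions in $\mathbb H^n$ refer to the Klein model. *Starring* a simplex means stellar subdivision at it, and a *weld* is the inverse operation.

We use the following facts.

**(T1)** Let a compact polyhedron $Y$ be covered by finitely many subpolyhedra $Y_i$, and put $Y_\eta=\bigcap_{i\in\eta}Y_i$. The projection $\bigcup_{\eta\ne\emptyset}Y_\eta\times|\eta|\to Y$ is a homotopy equivalence. If every nonempty $Y_\eta$ is contractible, then $Y$ is homotopy equivalent to the nerve of the cover [Ko, Chapter 15].

**(T2)** A compact contractible PL manifold of dimension at most $3$ is a ball. In dimension $3$ this uses Perelman's theorem [MT]. The closure of the complement of a $k$-ball in a $k$-sphere is a ball [RS, Chapter 3].

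**(T3)** A *ball complex* is a finite family of PL balls with disjoint interiors, the boundary of each being a union of others. By inductive coning, it is PL homeomorphic to the order complex of its face poset, compatibly with subcomplexes.

**(T4)** (Alexander–Newman; see [Li].) PL homeomorphic finite complexes are related by starrings, welds and isomorphisms.

## 3. Roots and right-angled polyhedra

Fix $n\ge4$, and let $e_0,\dots,e_n$ be the standard basis. The vectors

$$a_0=\varphi^{-1}e_0+\varphi e_1,\qquad a_i=e_{i+1}-e_i\ \ (1\le i<n),\qquad a_n=-e_n$$

form a basis and have squared norms $2,\dots,2,1$. The inequalities $\langle x,a_i\rangle\le0$ define a Coxeter polyhedron with linear diagram $[5,3,\dots,3,4]$ and a vertex at $o=\varphi^{-1/2}e_0$. Its reflection group $G$ lies in $\Delta_n$ and contains all signed permutations of $e_1,\dots,e_n$.

The elements of $\Phi=Ge_n$ are called *roots*. A root $r$ has a *wall* $H_r=r^\perp\cap\mathbb H^n$ and half-spaces $H_r^\pm=\{x:\pm\langle x,r\rangle\ge0\}$. The walls form a locally finite family. An orthonormal set $\sigma$ of roots defines a *flat* $H_\sigma=\bigcap_{s\in\sigma}H_s$, a hyperbolic subspace of dimension $n-|\sigma|$.

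**Lemma 3.1.**

(a) *If $r\ne\pm s$ are roots, then $\langle r,s\rangle=0$ or $|\langle r,s\rangle|>1$.*

(b) *A geodesic ray in a flat of dimension at most $4$ crosses infinitely many walls.*

*Proof.* (a) The Galois conjugate form is positive definite. Hence the conjugate of $\langle r,s\rangle\in\mathbb Z[\varphi]$ has absolute value less than $1$. The field norm of a nonzero algebraic integer has absolute value at least $1$, which gives the claim.

(b) Let the flat be $H_\sigma$. After applying an element of $G$, it contains a point $x$ of the fundamental polyhedron. The stabilizer of $x$ is the standard subgroup $G_I$, where $I=\{i:x\perp a_i\}$ is a proper subset of $\{0,\dots,n\}$. So each $s\in\sigma$ is proportional to $ga_i$ for some $g\in G_I$ and $i\in I$.

Since $\sqrt2\notin\mathbb Q(\sqrt5)$, we have $i=n$. The component of $n$ in the subdiagram $I$ omits $0$, so $s\in\{\pm e_1,\dots,\pm e_n\}$. After a permutation, the flat therefore lies in $\mathbb H^4=\{x_5=\dots=x_n=0\}$.

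On this subspace, the reflections in $a_0,a_1,a_2,a_3,-e_4$ generate the cocompact simplex group $[5,3,3,4]$. The translates of $H_{e_4}$ under this group cut $\mathbb H^4$ into compact right-angled 120-cells. A ray crossing only finitely many walls would eventually stay in one of these cells. ∎

By (a), the only walls through $o$ are the $H_{e_i}$. Fix a point $x_*$ with positive coordinates, so close to $o$ that no other wall meets $[o,x_*]$. Let $\Phi^+=\{r\in\Phi:\langle x_*,r\rangle<0\}$.

The *cap* $D_r$ of $r\in\Phi^+$ is the closed ideal boundary of $H_r^+$. We measure caps in the visual metric from $x_*$. For each $\varepsilon>0$, only finitely many caps have diameter at least $\varepsilon$. For distinct $r,s\in\Phi^+$, exactly one of the following holds:

- $\langle r,s\rangle=0$, and the caps meet;
- $\langle r,s\rangle<-1$, and $H_r^+\cup D_r$ is disjoint from $H_s^+\cup D_s$;
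- $\langle r,s\rangle>1$, and one of these two sets lies in the interior of the other.

**Lemma 3.2.** *Suppose a ray in a flat of dimension at most $4$ ends in the interior of $D_s$. Then it enters the interior of $H_r^+$ for roots $r\in\Phi^+$ with $H_r^+\subsetneq H_s^+$ and with arbitrarily small caps.*

*Proof.* Only finitely many of the walls crossed by the ray meet the segment from $x_*$ to its origin. For each of the infinitely many others, the ray crosses into $H_r^+$, so its endpoint lies in $D_r$. The diameters of these caps tend to zero. ∎

For $\Psi\subset\Phi^+$ put $C(\Psi)=\bigcap_{r\in\Psi}H_r^-$. A *system* is a finite or infinite set $R\subset\Phi^+$ with $\langle r,s\rangle\le0$ for all distinct $r,s\in R$.

Given $\Psi$, let $\Psi_{\max}$ consist of those $r\in\Psi$ for which $H_r^+$ is maximal under inclusion. This is a system. By local finiteness each $H_r^+$ lies in only finitely many others, so $C(\Psi_{\max})=C(\Psi)$.

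For a system $R$, let $N(R)$ be the flag complex of its orthonormal subsets. If $\sigma\in N(R)$, the timelike vector $x_*-\sum_{s\in\sigma}\langle x_*,s\rangle s$ is orthogonal to $\sigma$ and has negative product with every other root of $R$. Thus $C(R)$ is a simple right-angled polyhedron whose faces are

$$F_\sigma=C(R)\cap H_\sigma,\qquad \sigma\in N(R),\qquad \dim F_\sigma=n-|\sigma|.$$

If $R$ is finite, its reflections generate a right-angled reflection subgroup of $\Delta_n$ with nerve $N(R)$. This group is geometrically finite and has no parabolic elements, so it is convex cocompact.

## 4. Models of triangulated spheres

Let $f$ be a colouring of a system $R$. For a set $\tau$ of colours, define the *stratum*

$$Z_\tau=Z^f_\tau=\bigcup\{F_\sigma:\sigma\in N(R),\ f(\sigma)=\tau\}.$$

It consists of the points of $C(R)$ that lie on a facet of each colour in $\tau$.

**Lemma 4.1.** *If nonempty, $Z_\tau$ is a PL manifold of dimension $n-|\tau|$ with boundary $\bigcup_{v\notin\tau}Z_{\tau v}$.*

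*Proof.* Near a point, $C(R)$ is a product $\mathbb R^a\times\prod_vQ_v$. Here $v$ runs over the colours present at the point, and $Q_v$ is the orthant defined by the facets of colour $v$. The stratum is obtained by replacing $Q_v$ with $\partial Q_v$ for each $v\in\tau$. An orthant is PL homeomorphic to a half-space. ∎

Let $T$ be a triangulated $(n-1)$-sphere and $K$ a full subcomplex. We call the vertices of $K$ *marked*. A set $\tau$ of vertices is *large* if $|\tau|\ge n-3$.

**Definition.** A *model* of $(T,K)$ is a system $R$ together with a simplicial map $f:N(R)\to T$ such that:

- $Z_\tau$ is compact and contractible for every large simplex $\tau\in T$;
- each marked vertex is the colour of exactly one root.

By Lemma 4.1 and (T2), the strata of the large simplices form a ball complex.

Let $R_K$ be the set of roots with marked colours. Every simplex of $K$ lies in a large simplex of $T$, whose stratum is nonempty, so the corresponding roots are pairwise orthogonal. Since $f$ is simplicial and $K$ is full,

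$$N(R_K)\cong K. \tag{1}$$

**Lemma 4.2.** *The boundary of the simplex $\{0,\dots,n\}$, with no marked vertices, has a model.*

*Proof.* Take $R=(\Phi^+)_{\max}$. The polyhedron $C(R)$ has the vertex $o$, and $R$ contains $-e_1,\dots,-e_n$. Give $-e_i$ the colour $i$, and give all other roots the colour $0$. This map is simplicial because an orthonormal set has at most $n$ elements.

By Lemma 3.1(b), faces of dimension at most $4$ contain no ray and so are compact. The stratum of a large simplex omitting $0$ is such a face. For a large simplex $\tau\cup\{0\}$, the stratum is the union of the facets of the polytope $Z_\tau$ that omit $o$. Radial projection from $o$ identifies this union with a simplex. ∎

Let $b$ be a vertex of $T$. In a given model, put $E=f^{-1}(b)$ and

$$S(r)=\{s\in R\setminus E:s\perp r\}\qquad(r\in E).$$

The model is *$b$-fine* if the following hold.

**(F1)** Each $S(r)$ is a simplex. If $r,r'\in E$ are orthogonal, one of $S(r),S(r')$ contains the other.

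**(F2)** Every face $F_\sigma$ of dimension at most $4$ with $\sigma\cap E\ne\emptyset$ is compact.

**Lemma 4.3.** *If $(T,K)$ has a model and $b$ is unmarked, then it has a $b$-fine model with the same $R_K$. The caps of colour $b$ can be made arbitrarily small.*

*Proof.* **Reduction to a finite system.** Discard every root whose facet misses all strata of large simplices. Finitely many roots remain. A face $F_\sigma$ is cut out of $H_\sigma$ by the roots in the link of $\sigma$, so these strata do not change. We may therefore assume that $R$ is finite.

**The new system.** Put $C=C(R)$, $R_b=f^{-1}(b)$ and $R_0=R\setminus R_b$. Choose $\varepsilon>0$ so small that any two disjoint caps of $R$ are more than $2\varepsilon$ apart. Let

$$\Psi=\{r\in\Phi^+:\operatorname{diam}D_r<\varepsilon,\ H_r^+\subsetneq H_s^+\text{ for some }s\in R_b\},\qquad R'=(R_0\cup\Psi)_{\max}.$$

Then $R_0\subset R'$. Keep the colours on $R_0$, and give all of $E=R'\setminus R_0$ the colour $b$. Write $Z'$ for the new strata. Note that $C$ lies in the interior of $C(E)$. Lemma 3.2 gives:

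$(*)$ A ray in a flat of dimension at most $4$ that ends in the interior of some $D_s$, $s\in R_b$, is not contained in $C(R')$.

Every ray in a wall $H_r$ with $r\in E$ has such an endpoint. This proves (F2).

Let $r,r'\in E$ be equal or orthogonal. The caps of any two members of $S(r)\cup S(r')$ are within $2\varepsilon$ of each other, so this set is a simplex. Suppose that $s\in S(r)\setminus S(r')$ and $s'\in S(r')\setminus S(r)$. Then $\operatorname{span}(s,r')$ and $\operatorname{span}(s',r)$ are orthogonal planes, both of signature $(1,1)$. This is impossible, which proves (F1).

**Normal rays.** Every $x\notin C$ is uniquely of the form

$$x=y\cosh t+\xi\sinh t,\qquad t>0,\qquad \xi=\sum_{s\in R,\ y\in H_s}c_ss,\qquad c_s\ge0,$$

where $y$ is the nearest point of $C$ and $\xi$ is a unit vector. For $u\in R$, we have $\langle x,u\rangle=c_u\sinh t$ if $y\in H_u$, and $\langle x,u\rangle<0$ otherwise.

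For a set of colours $\tau$ omitting $b$, let $Y_\tau$ be its stratum for the system $R_0$. Let $\Omega_\tau$ be the space of pairs $(y,\xi)$ as above with $y\in Z_{\tau b}$ and $c_s=0$ for all $s\in R_0$. By the sign computation, $(y,\xi,t)\mapsto x$ is a homeomorphism

$$\Omega_\tau\times(0,\infty)\longrightarrow Y_\tau\setminus C.$$

Since $Z'_{\tau b}\subset Y_\tau\setminus C$, the stratum $Z'_{\tau b}$ can be nonempty only if $Z_{\tau b}$ is. So the new colouring is simplicial.

Suppose now that $\tau b$ is large. Then $\Omega_\tau$ is compact, possibly empty. Rescale $\xi$ so that $\sum c_s=1$, and apply (T1) to the cover of $Z_{\tau b}$ by the facets of colour $b$. This shows that $\Omega_\tau\to Z_{\tau b}$ is a homotopy equivalence.

Each ray parametrized by $\Omega_\tau$ starts in the interior of the convex set $C(E)$ and stays in $C(R_0)$. It lies in a flat of dimension at most $4$, and it ends in the interior of $D_s$ whenever $c_s>0$. By $(*)$ it leaves $C(E)$. It therefore meets $\partial C(E)$ exactly once, at a time depending continuously on $(y,\xi)$. Hence

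$$Z'_{\tau b}\cong\Omega_\tau\simeq Z_{\tau b}.$$

If $\tau$ itself is a large simplex, then $Z'_\tau$ is the union of $Z_\tau$ with the initial segments of these rays. It is compact and deformation retracts to $Z_\tau$. So $R'$ gives a model. ∎

## 5. Splitting a vertex

Let $b$ be a vertex of $T$, and let $A$ be a subcomplex of $\operatorname{lk}_T(b)$ that is an $(n-2)$-ball. Its set of interior simplices, $A^\circ=A\setminus\partial A$, is closed under passing to larger simplices of $\operatorname{lk}_T(b)$.

The *splitting of $b$ along $A$* is the sphere $T^A$ obtained by replacing the ball $b*A$ with the cone on its boundary from a new vertex $c$. Its simplices are those of $T$ omitting $b$, together with

$$\tau b\ \ (\tau\in\operatorname{lk}_T(b)\setminus A^\circ),\qquad \tau c\ \ (\tau\in A),\qquad \tau bc\ \ (\tau\in\partial A).$$

Starring a simplex $\rho\ni b$ with $|\rho|\ge2$ is the case $A=(\rho\setminus b)*\operatorname{lk}_T(\rho)$.

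**Proposition 5.1.** *If $b$ is unmarked, then $(T,K)$ has a model if and only if $(T^A,K)$ has one. In both directions $R_K$ can be kept unchanged.*

We first set up the construction. Take a $b$-fine model of $(T,K)$. For a nonempty simplex $\eta\subset E$, put

$$S(\eta)=\bigcap_{r\in\eta}S(r),\qquad \theta(\eta)=f(S(\eta))\in\operatorname{lk}_T(b).$$

By (F1), $S(\eta)=S(r)$ for some $r\in\eta$. For $\tau$ omitting $b$,

$$F_\eta\cap Z_\tau=\bigcup\{F_{\eta\cup\sigma}:\sigma\subset S(\eta),\ f(\sigma)=\tau\}. \tag{2}$$

This set is nonempty exactly when $\tau\subset\theta(\eta)$. It is then star-shaped about any point of $F_{\eta\cup S(\eta)}$.

Let $E_c=\{r\in E:\theta(r)\in A^\circ\}$. Let $g$ be the colouring obtained from $f$ by giving $E_c$ the colour $c$. Strata without a superscript still refer to $f$.

**Lemma 5.2.** *Let $\eta\subset E_c$ be a nonempty simplex. Suppose that $\tau\subset\theta(\eta)$, $\tau\notin A^\circ$ and $|\tau|+|\eta|\ge n-4$. Then $F_\eta\cap Z^g_{\tau b}$ is compact and contractible.*

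*Proof.* The sets $\sigma$ occurring in (2) are closed under unions. By (T1), it suffices to show that $F\cap Z_b^g$ is compact and contractible for each face $F=F_{\eta\cup\sigma}$ in (2).

By (F2), $F$ is a compact simple polytope of dimension at most $4$. Its facets correspond to the vertices of the flag complex $\Lambda=\operatorname{lk}_{N(R)}(\eta\cup\sigma)$. The vertices of $\Lambda$ outside $E$ form the simplex $S'=S(\eta)\setminus\sigma$. Put

$$\mathcal W=\{\alpha\subset S':f(\sigma\cup\alpha)\in A^\circ\}.$$

This family contains $S'$, omits $\emptyset$, and is closed under enlarging $\alpha$ within $S'$.

Let $\Lambda'$ be the full subcomplex of $\Lambda$ on the vertices whose $g$-colour is not $b$. We claim that it is a union of closed stars:

$$\Lambda'=\bigcup_{\alpha\in\mathcal W}\operatorname{st}_\Lambda(\alpha).$$

If $r\in E$ is a vertex of one of these stars, then $\theta(r)\supset f(\sigma\cup\alpha)$, so $r\in E_c$. Conversely, let $\gamma\in\Lambda'$, and put $\eta'=\eta\cup(\gamma\cap E)\subset E_c$. Since $\theta(\eta')=\theta(r)$ for some $r\in\eta'$, the set $\alpha=S(\eta')\setminus\sigma$ belongs to $\mathcal W$. Also $\gamma\cup\alpha\in\Lambda$. This proves the claim.

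Since $\Lambda$ is flag, $\operatorname{st}(\alpha)\cap\operatorname{st}(\alpha')=\operatorname{st}(\alpha\cup\alpha')$ for $\alpha,\alpha'\in\mathcal W$. All these stars are cones, so $\Lambda'$ is contractible. By (T1), the union $U$ of the corresponding facets of $F$ is contractible.

As in Lemma 4.1, $U$ is a codimension-zero PL submanifold of $\partial F$, a sphere of dimension at most $3$. By (T2), both $U$ and the closure of its complement are balls. The latter is $F\cap Z_b^g$. ∎

*Proof of Proposition 5.1.* We show that $g$ gives a model of $(T^A,K)$.

Consider a simplex of $N(R)$ whose roots outside $E$ have colour set $\tau$. If it contains some $r\in E_c$, then $\tau\subset\theta(r)\in A^\circ$, so $\tau\in A$. If it contains some $r\in E\setminus E_c$, then $\tau\subset\theta(r)\notin A^\circ$, so $\tau\notin A^\circ$. Thus $g$ is simplicial. Strata involving neither $b$ nor $c$ are unchanged.

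**Large simplices containing $c$.** Suppose that $\tau c$ or $\tau bc$ is a large simplex of $T^A$, where $\tau\in A$. Put $\mathcal U=\{\upsilon\in A^\circ:\upsilon\supset\tau\}$. In either case $\upsilon b$ is large for every $\upsilon\in\mathcal U$.

The poset $\mathcal U$ is contractible. If $\tau\in A^\circ$, it has a least element. Otherwise it is the poset of interior simplices of the ball $\operatorname{lk}_A(\tau)$, and its order complex is a deformation retract of the interior of that ball. By (T3), the compact set

$$P=\bigcup_{\upsilon\in\mathcal U}Z_{\upsilon b}$$

is contractible.

Let $J$ be the full subcomplex of $N(R)$ on $\{r\in E_c:\tau\subset\theta(r)\}$. For a nonempty simplex $\eta\subset E$, formula (2) shows that $P\cap F_\eta$ is nonempty exactly when $\theta(\eta)\in\mathcal U$, that is, when $\eta\in J$. In that case $P\cap F_\eta$ is star-shaped. So $J$ is finite, and it is contractible by (T1).

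Now cover the stratum in question by its intersections with the facets $F_r$, for $r$ a vertex of $J$. For nonempty $\eta\in J$, the corresponding intersection is compact and contractible:

- for $Z^g_{\tau c}$ it is $F_\eta\cap Z_\tau$, and we use (2) and (F2);
- for $Z^g_{\tau bc}$ it is $F_\eta\cap Z^g_{\tau b}$, and we use Lemma 5.2.

The cover has nerve $J$, so the stratum is compact and contractible.

**Large simplices $\tau b$ omitting $c$.** We have

$$Z_{\tau b}=Z^g_{\tau b}\cup Z^g_{\tau c},\qquad Z^g_{\tau b}\cap Z^g_{\tau c}=Z^g_{\tau bc}. \tag{3}$$

If $\tau\notin A$, then $Z^g_{\tau c}$ is empty. If $\tau\in\partial A$, then $Z^g_{\tau c}$ deformation retracts to $Z^g_{\tau bc}$, because both are contractible compact polyhedra. In either case $Z^g_{\tau b}$ is a deformation retract of $Z_{\tau b}$. So $g$ gives a model.

**The converse.** Given any model $g$ of $(T^A,K)$, replace the colour $c$ by $b$. The result is a simplicial map to $T$, and (3) holds. For a large simplex $\tau b\in T$, either one term of the union in (3) is empty and the other is contractible, or both terms and their intersection are contractible. All are compact. We therefore obtain a model of $(T,K)$. ∎

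Lemma 4.2, Proposition 5.1 and (T4) give the following.

**Corollary 5.3.** *Every PL triangulation of $S^{n-1}$, with no marked vertices, has a model.*

## 6. Enlarging the marked subcomplex

Let $\Sigma\subset K$ be a $(j-1)$-sphere, with $0\le j\le3$. A *filling* of $\Sigma$ is a triangulated $j$-ball $B$ such that $\partial B=\Sigma$ is full in $B$ and all other vertices of $B$ are new. For $j=0$, a filling is a single new vertex.

**Lemma 6.1.** *Suppose that $(T,K)$ has a model, and that $\rho\in T$ has no marked vertices and has link $\Sigma$. Then there is a filling $B$ of $\Sigma$ such that $(T',K\cup B)$ has a model, where*

$$T'=\{\tau\in T:\tau\not\supset\rho\}\cup(\partial\rho*B).$$

*The roots $R_K$ are unchanged. If $j=0$ and $R_K$ does not span $\mathbb R^{n+1}$, the new marked root can be chosen outside its span.*

*Proof.* Note that $|\rho|=n-j$, so $\rho$ is large. Choose $b\in\rho$, put $\rho_0=\rho\setminus b$, and take a $b$-fine model. Let

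$$E_c=\{r\in E:\theta(r)\supset\rho_0\}.$$

These are the roots of $E$ whose facets meet $Z_\rho$, so there are finitely many. If $\rho_0\ne\emptyset$, this is the set $E_c$ of §5 for $A=\rho_0*\Sigma$. If $\rho_0=\emptyset$, then $E_c=E$, and the only part of §5 needed below is (2).

Define

$$B=\Sigma\cup\{\kappa\cup\eta:\ \kappa\in\Sigma,\ \ \emptyset\ne\eta\subset E_c,\ \ \eta\in N(R),\ \ \kappa\subset\theta(\eta)\}.$$

This is a simplicial complex in which $\Sigma$ is full. Let $h$ be the colouring that gives each $r\in E_c$ its own colour $r$ and agrees with $f$ elsewhere.

**The map $h:N(R)\to T'$ is simplicial.** A simplex missing $E_c$ maps to a simplex of $T$ not containing $\rho$. Suppose instead that a simplex meets $E_c$ in $\eta\ne\emptyset$. Its roots outside $E$ have colour set $\kappa\cup\pi\subset\theta(\eta)$, with $\kappa\in\Sigma$ and $\pi\subset\rho_0$. If it also meets $E\setminus E_c$, then $\pi\ne\rho_0$. Its image therefore lies in $\partial\rho*B$.

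**The strata of large simplices are compact and contractible.** A simplex of $T'$ without new vertices has the same stratum as for the colouring $g$ of §5, or as for $f$ if $\rho_0=\emptyset$. Any other simplex is $\kappa\cup\eta\cup\pi$, with $\kappa\cup\eta\in B$, $\eta\ne\emptyset$ and $\pi\subsetneq\rho$. Assume it is large, and put $\tau=\kappa\cup(\pi\setminus b)$.

- If $b\notin\pi$, the stratum is $F_\eta\cap Z_\tau$, and (2) and (F2) apply.
- If $b\in\pi$, then $\tau\not\supset\rho_0$. The stratum is $F_\eta\cap Z^g_{\tau b}$, and Lemma 5.2 applies.

**The complex $B$ is a ball with boundary $\Sigma$.** By Lemma 4.1 and (T2), the strata $Z^h_{\rho_0\cup\beta}$, for $\beta\in B\setminus\Sigma$, form a ball complex with union $Z_\rho$. For $\kappa\in\Sigma$, the cells with $\beta\supset\kappa$ have union $Z_{\rho\cup\kappa}$.

Let $O_\kappa$ be the order complex of $\{\beta\in B\setminus\Sigma:\beta\supset\kappa\}$. By (T3), there is a PL homeomorphism $O_\emptyset\to Z_\rho$ taking each $O_\kappa$ onto $Z_{\rho\cup\kappa}$.

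Define $O'_\kappa$ in the same way for the cone $B'=c*\Sigma$. Applying (T3) to the ball complex $\{Z_{\rho\cup\kappa}\}_{\kappa\in\Sigma}$ gives a PL homeomorphism $O'_\emptyset\to Z_\rho$ taking each $O'_\kappa$ onto $Z_{\rho\cup\kappa}$. Composing, we get a PL homeomorphism $O_\emptyset\to O'_\emptyset$ taking each $O_\kappa$ onto $O'_\kappa$.

Starring all simplices of $B\setminus\Sigma$ in order of decreasing dimension subdivides $B$ into $\bigcup_{\kappa\in\Sigma}\kappa*O_\kappa$. The same holds for $B'$. Joining our homeomorphism with the identity of $\Sigma$ gives a PL homeomorphism $B\to c*\Sigma$ fixing $\Sigma$. So $B$ is a filling, $T'$ is a sphere, and $h$ gives a model of $(T',K\cup B)$.

**The last assertion.** If $j=0$, then in the initial model $Z_\rho$ is a point $y$. It lies on $n$ walls, with roots $s_v$ for $v\in\rho$. These roots and $y$ form an orthogonal basis. We can therefore choose $b$ so that the plane $\operatorname{span}(y,s_b)$ is not contained in $\operatorname{span}R_K$. At most one root of $\Phi^+$ lies in both subspaces. In Lemma 4.3, choose $\varepsilon$ small enough to exclude it.

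In the refined model, $Z_\rho$ is a point of the ray from $y$ in direction $s_b$. The new marked root is thus orthogonal to every $s_v$ with $v\ne b$. It lies in the chosen plane, and hence outside $\operatorname{span}R_K$. ∎

Next we allow an arbitrary sphere in place of $\partial\rho$. Fix $K$, $\Sigma$ and a vertex $w\notin K$. Call an $(n-1)$-sphere $T$ *admissible* if it contains $K$ as a full subcomplex and

$$\operatorname{lk}_T(w)=\Sigma*\Lambda,$$

where $\Lambda$ is a sphere with no marked vertices. For a filling $B$ of $\Sigma$, let $T[B]$ be the sphere obtained by replacing $w*\Sigma*\Lambda$ with $B*\Lambda$. It contains $K\cup B$ as a full subcomplex.

**Proposition 6.2.** *If $T$ is admissible and $(T,K)$ has a model, then $(T[B],K\cup B)$ has a model for some filling $B$. The assertions of Lemma 6.1 about marked roots also hold.*

*Proof.* If $\Lambda=\{\emptyset\}$, apply Lemma 6.1 with $\rho=\{w\}$. Otherwise, for a nonempty simplex $\alpha\in\Lambda$, consider two operations on $T$:

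(I) star $\alpha$;

(II) star $\alpha w$.

Both preserve admissibility, and both change $\Lambda$ by starring $\alpha$.

Let $B$ be any filling. Operation (I) changes $T[B]$ by starring $\alpha$. Operation (II) changes $T[B]$ by replacing the ball $B*\alpha*\operatorname{lk}_\Lambda(\alpha)$ with the cone on its boundary. This is the splitting of a vertex $b\in\alpha$ along $B*(\alpha\setminus b)*\operatorname{lk}_\Lambda(\alpha)$.

By Proposition 5.1, these operations and their inverses between admissible spheres preserve the existence of a model of $(T,K)$. For every $B$, they also preserve the existence of a model of $(T[B],K\cup B)$. In both cases the marked roots are kept. We may therefore apply them freely.

**Missing simplices.** Suppose that $|\alpha|\ge2$, $\partial\alpha\subset\Lambda$ and $\alpha\notin\Lambda$. We can arrange that $\alpha\notin T$ as well. Apply (II) to a vertex $a\in\alpha$, which replaces $a$ in $\Lambda$ by a new vertex $a'$. The set $(\alpha\setminus a)\cup\{a'\}$ is not a simplex of the new sphere, because $\alpha\setminus a\notin\operatorname{lk}_\Lambda(a)$.

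**Welds of $\Lambda$.** Suppose that $\operatorname{lk}_\Lambda(u)=\partial\alpha*Q$, where $|\alpha|\ge2$ and $\alpha\notin\Lambda$. First arrange that $\alpha\notin T$. Then apply (II) to $u$. The new vertex $u'$ replaces $u$ in $\Lambda$, and its link in the whole sphere is

$$\partial\alpha*Q*\Sigma*\partial\{w,u\}.$$

We can now weld $u'$ in the whole sphere, creating $\alpha$. The result is admissible, and this weld is the inverse of an operation (I). It performs the desired weld of $\Lambda$.

Thus all starrings and welds of $\Lambda$ can be realized. By (T4), we may assume that $\Lambda=\partial\rho$ for a set $\rho$ of unmarked vertices, and then also that $\rho\notin T$. Weld $w$ to create $\rho$, which then has link $\Sigma$. The resulting pair has a model by Proposition 5.1. Lemma 6.1 applies to it and produces a model of $(T[B],K\cup B)$. ∎

## 7. Proof of Theorem A

The implication (3)⇒(2) is trivial.

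### (1) implies (3)

Choose a PL triangulation $T_0$ of $S^{n-1}$ with a subcomplex $L$ triangulating $X$. If $\dim X\ge1$, subdivide so that $L$ has at least $n+1$ vertices. We treat the simplices of $L$ in order of increasing dimension.

At each stage, the treated simplices form a subcomplex $P\subset L$. We will have a complex $K$ and a PL identification $|K|=|P|$ under which each simplex of $P$ is a subcomplex of $K$. Introduce a vertex $\hat\lambda$ for each $\lambda\in T_0\setminus P$. Let $T(P,K)$ consist of $K$ and all sets

$$\beta\cup\{\hat\lambda_1,\dots,\hat\lambda_q\},$$

where $\lambda_1\subsetneq\dots\subsetneq\lambda_q$ belong to $T_0\setminus P$ and $\beta\in K$ lies in $\lambda_1$.

We show by induction that $T(P,K)$ is a sphere and that $(T(P,K),K)$ has a model. At the start, $T(P,K)$ is the barycentric subdivision of $T_0$, and Corollary 5.3 applies.

Let $\lambda$ be the next simplex of $L$. The link of $\hat\lambda$ is $\Sigma*\Lambda$, where $\Sigma\subset K$ triangulates $\partial\lambda$ and $\Lambda$ is the order complex of the simplices strictly containing $\lambda$. The complex $\Lambda$ is isomorphic to the barycentric subdivision of $\operatorname{lk}_{T_0}(\lambda)$, and it has no marked vertices.

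Since $\dim\lambda\le3$, Proposition 6.2 provides a filling $B$. Extend the identification $|\Sigma|=|\partial\lambda|$ to a PL identification $|B|=|\lambda|$. Then

$$T(P,K)[B]=T(P\cup\{\lambda\},K\cup B),$$

which completes the induction.

At the end, $K$ triangulates $X$. By (1) in §4, the reflections in $R_K$ generate a convex cocompact right-angled reflection group $\Gamma<\Delta_n$ with nerve $K$.

### Zariski density

Suppose that $\dim X\ge1$. While treating the vertices of $L$, use the last assertion of Lemma 6.1 to make their roots span $\mathbb R^{n+1}$.

Each stage of $K$ is full in the next. Hence the vertices of $L$ are pairwise nonadjacent in $K$, and every other vertex of $K$ is adjacent to at most four of them. There are at least five of them, so the non-orthogonality graph of $R_K$ is connected.

Let $\mathfrak g\subset\mathfrak{so}(n,1)\cong\bigwedge^2\mathbb R^{n+1}$ be the Lie algebra of the Zariski closure of $\Gamma$. If distinct $s,t\in R_K$ are not orthogonal, the product of their reflections is a hyperbolic translation, so $s\wedge t\in\mathfrak g$. The identity

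$$[s\wedge t,\,t\wedge u]=s\wedge u-\langle s,t\rangle\,t\wedge u-\langle t,u\rangle\,s\wedge t$$

shows that the relation $s\wedge t\in\mathfrak g$ is transitive on $R_K$. It therefore holds for all pairs, and $\mathfrak g=\mathfrak{so}(n,1)$. Since $\Gamma$ also contains a reflection, it is Zariski dense.

### (2) implies (1)

This argument works for every $n$. Let $R$ be the set of outward unit normals of a finite-sided Coxeter polyhedron $C$ with nerve $N$. Each $\sigma\in N$ is linearly independent, and some point $x_\sigma\in C$ lies on exactly the walls in $\sigma$ [Vi, Theorem 3.1].

Fix $z\in\mathbb H^n$. Let $u$ and $u'$ be combinations, with positive coefficients, of simplices $\sigma$ and $\sigma'$ of $N$, possibly empty. Suppose that $u-u'=tz$. By symmetry we may assume $t\ge0$. Then

$$t\langle x_\sigma,z\rangle=-\langle x_\sigma,u'\rangle\ge0.$$

Since $\langle x_\sigma,z\rangle<0$, we get $t=0$ and $\sigma'\subset\sigma$. By linear independence, the two combinations are identical.

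So the cone on $N$ embeds piecewise linearly in $\mathbb R^{n+1}/\mathbb Rz\cong\mathbb R^n$, with apex $0$. Taking links at $0$ gives a PL embedding of $N$ in $S^{n-1}$. ∎

## 8. Applications and sharpness

The limit set of a convex cocompact group is homeomorphic to its Gromov boundary. For a hyperbolic right-angled Coxeter group, we use the following known descriptions of the boundary, recalled in [DLMR, Lemmas 2.1–2.3].

- If the nerve is a closed connected $3$-manifold $M$, the boundary is $\mathcal X(M\#\overline M)$ for orientable $M$, and $\mathcal X(M)$ otherwise [Fi, Sw].
- If the nerve is a homology $3$-sphere, the boundary is a Čech cohomology $3$-sphere.
- If the nerve is $X_p$ with $p$ prime, the boundary is $\Pi_p$ [Dr]. For composite $p$, see [MYZ, Remark 2.3].

The space $\mathcal X(M)$ is an inverse limit of finite connected sums of copies of $M$. Each bonding map collapses some punctured summands onto balls.

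**Proof of Corollary B.** By general position, every compact $d$-polyhedron PL embeds in $S^{2d+1}$. By the van Kampen–Flores theorem, the $d$-skeleton of the $(2d+2)$-simplex does not embed in $S^{2d}$. Apply Theorem A, recalling that (2)⇒(1) holds in every dimension. ∎

**Proof of Corollary C.** Let $p<q<r$ be primes, and let $Y$ be the Brieskorn homology sphere with these exponents. It is the $r$-fold cyclic branched cover of the $(p,q)$ torus knot [Mi]. By Zeeman's theorem [Ze], punctured $Y$ is the fibre of the $r$-twist spin of this knot in $S^4$. The boundary of a thickened fibre is the homology sphere $M=Y\#\overline Y$, which therefore PL embeds in $S^4$. Theorem A gives a subgroup of $\Delta_5$ whose limit set is the Čech cohomology sphere $\mathcal X=\mathcal X(M\#\overline M)$.

Let $m(\mathcal X)$ be the least degree greater than $1$ of a connected finite cover of $\mathcal X$. Every finite cover is pulled back from a finite stage of the inverse system. The bonding maps are surjective on fundamental groups, so connected covers pull back to connected covers. The fundamental group of each stage is a free product of copies of $\pi_1Y$. Hence $m(\mathcal X)$ is the least index of a proper subgroup of $\pi_1Y$.

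The group $\pi_1Y$ is perfect and is a central extension of the triangle group $\langle x,y,z\mid x^p,y^q,z^r,xyz\rangle$ [Mi]. The triangle group is nontrivial and residually finite, so $m(\mathcal X)<\infty$. In particular, $\mathcal X\not\cong S^3$.

If $Q$ is a nontrivial finite quotient of $\pi_1Y$, then $Q$ modulo its centre is a nontrivial quotient of the triangle group. So $|Q|$ is divisible by $p$, $q$ or $r$. Applying this to coset actions gives $m(\mathcal X)\ge p$. Letting $p$ grow yields infinitely many homeomorphism types.

Finally, suppose that a convex cocompact group in $\mathbb H^4$ has as limit set a Čech cohomology $k$-sphere. The group is virtually a Poincaré duality group of dimension $k+1$ [BM]. If $k\le2$, its boundary is a sphere [Be, §2]. If $k=3$, the limit set is all of $S^3$, because proper closed subsets of $S^3$ have $\check H^3=0$. ∎

**Proof of Corollary D.** In a solid torus $S^1\times D^2\subset S^3$, the set

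$$\{(z^p,tz):z\in S^1,\ 0\le t\le1\}$$

is the mapping cylinder of $z\mapsto z^p$. Take a PL copy of it, and cone off the curve $t=1$ inside one of the two balls that $S^3$ bounds in $S^4$. This embeds $X_p$ in $S^4$. Apply Theorem A. ∎

**Proof of Corollary E.** Every closed $3$-manifold embeds smoothly, and hence PL, in $S^5$, by theorems of Hirsch, Rokhlin and Wall; see [Wa]. Apply Theorem A.

If $M$ is nonorientable, each stage of the inverse system has $H^3(\,\cdot\,;\mathbb Z)=\mathbb Z/2$, and the bonding maps induce isomorphisms on this group. So $\check H^3(\mathcal X(M);\mathbb Z)=\mathbb Z/2$. By Alexander duality, $\check H^3$ of a compact subset of $S^4$ is free abelian. Hence $\mathcal X(M)$ does not embed in $S^4$. ∎

We close by showing that the subdivision used in [DLMR] cannot give a uniform dimension.

**Proposition 8.1.** *Suppose that $L$ contains the complete graph on $m$ vertices and that $L^\#$ is the nerve of a right-angled reflection group in $\mathbb H^n$. Then $m\le5^{n-1}+1$.*

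*Proof.* The complex $L^\#$ contains, as a full subcomplex, the complete graph with a midpoint added to each edge. Let $D_i$ and $D_{ij}$ be the open caps in $S^{n-1}$ corresponding to its vertices and midpoints. Two of these caps meet exactly when the corresponding vertices are adjacent.

Let $D_1$ have the least radius $\delta$ among the $D_i$. The sets $D_{1j}\cup D_j$, for $j\ge2$, are pairwise disjoint. Each contains a cap of radius $\delta$ lying within $5\delta$ of the centre of $D_1$. Indeed, such a cap lies in $D_{1j}$ if that cap has radius at least $\delta$, and in $D_j$ otherwise. Comparing spherical volumes gives $m-1\le5^{n-1}$. ∎
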